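# Fundamental Limits of Wideband Localization in Dense Multipath: The Accuracy Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accurate indoor positioning requires the direct path of a radio signal to be separated from a long train of echoes. For any fixed finite set of echoes, Cramér–Rao analysis predicts a squared position error proportional to $1/\mathsf{SNR}$. We determine what can be attained when the echoes arrive as a Poisson process of rate $\nu$ and the waveform occupies a total bandwidth $W$, contiguous or not.

For real path amplitudes and a flat power dispersion profile, the smallest squared error attainable with high probability is $\mathsf{SNR}^{-\kappa+o(1)}$, where $\kappa=\min\{1,W/\nu\}$. For complex amplitudes with unknown phases, $\kappa=\min\{1,2W/(3\nu)\}$. We prove achievability and a strong converse, allowing antenna arrays and networks with unequal links. For an exponential profile, the same exponent is achievable, and it is optimal up to an explicit term that vanishes as the decay constant grows. Localization accuracy therefore has a phase transition at a critical path density. Above this density, it is governed by the occupied bandwidth rather than the effective bandwidth.

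## I. Introduction

Wideband networks are used for positioning in buildings, factories, and other places that satellite signals do not reach. An agent in such a network infers its distances to anchors from the arrival times of the direct paths. These environments are also rich in reflections, and many echoes may fall within one resolution interval. A system designer needs to know how much accuracy is then possible, and whether power can make up for a lack of bandwidth.

Shen and Win [1] studied this problem through the squared position error bound (SPEB), a Cramér–Rao bound computed from the received waveforms. In their analysis, a line-of-sight link supplies information proportional to $\beta^2(1-\chi)\mathsf{SNR}$. Here $\beta$ is the effective bandwidth and $\chi$ is the path-overlap coefficient (POC). The bound is attained at high signal-to-noise ratio (SNR) when the number of paths is fixed and known. However, if the Poisson arrivals of [1, App. B] are not truncated, every increase in SNR lifts more echoes above the noise. Classical asymptotic efficiency then does not apply.

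Later work derived Ziv–Zakai bounds for multipath channels [2], [3] and Cramér–Rao bounds in which dense multipath is Gaussian interference [4], [5]. The theory of super-resolution gives recovery guarantees for separated paths [6], [7], and worst-case error rates for clusters of bounded size [8]–[10]. Sampling theory compares the density of unknowns with the bandwidth [11], [12], also for random point sets [13]. To our knowledge, none of these results gives the attainable accuracy when the unknowns are permanently denser than the bandwidth allows.

In this paper, we find the power of the SNR at which the position error decays. The main contributions are the following.

- We show that the direct path can be estimated with an error that decays as a power of the SNR at *every* path density, and we give the exponent in closed form.
- We prove a converse for all estimators. It matches exactly for a flat power dispersion profile (PDP), and up to an explicit term for an exponential PDP.
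- We extend the law to networks in $d=2$ or $3$ dimensions, where the $d$th best link sets the exponent.
- We show that the POC has a phase transition at the same density. Above it, $1-\chi$ vanishes exponentially in the number of paths.

Section II describes the model. Section III presents the accuracy law, and Section IV treats path-overlap. Sections V and VI contain discussions and conclusions. Proofs are in the appendices.

*Notations:* Logarithms are natural. We write $|\cdot|$ for the Euclidean norm of a vector or the Lebesgue measure of a set, and $\Sigma^a=\Sigma+[-a,a]$ for $\Sigma\subset\mathbb R$. Mutual information and relative entropy are $I(\cdot\,;\cdot)$ and $D(\cdot\|\cdot)$. Constants $C$ may change between occurrences but do not depend on the SNR.

## II. System Model

### A. Signal Model

There are $N_{\rm b}\ge d+1$ anchors at known positions $\mathbf p_k\in\mathbb R^d$, any $d+1$ of which are affinely independent. The agent's position $\mathbf p$ has a continuous density with compact support. From anchor $k$, the agent receives the $\mathbb R^M$-valued waveform

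$$
r_k(t)=\sum_{l\ge1}e^{-\tau_k^{(l)}/(2\gamma_k)}\,g_k^{(l)}\,s_k\big(t-\tau_k^{(l)}\big)+\sigma z_k(t),\qquad t\in\mathbb R, \tag{1}
$$

where $z_k$ is standard white Gaussian noise. We make three assumptions.

1. The first delay is $\tau_k^{(1)}=|\mathbf p-\mathbf p_k|/c$, where $c$ is the propagation speed. The gaps between successive delays are exponential with rate $\nu_k$.
2. The fading vectors $g_k^{(l)}\in\mathbb R^M$ of a link share a bounded, spherically symmetric density with finite second moment. The PDP decay constant is $\gamma_k\in(0,\infty]$, and $\gamma_k=\infty$ is the flat profile.
3. The waveform $s_k$ is real. Its Fourier transform $S_k$ is bounded, continuous and nonzero on a union $\mathcal B_k$ of $J_k$ bounded open intervals, and zero elsewhere. We put $B_k=|\mathcal B_k|$, counting frequencies of both signs.

The position, gaps, fading vectors, and noises are mutually independent. The agent knows their laws but not their values. The series in (1) converges in mean square when tested against any square-integrable function.

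The case $M=1$ is the real signal model of [1]. The case $M=2$ is the complex baseband model with uniform path phases. The case $M=2N_{\rm a}$ describes $N_{\rm a}$ antennas that see common delays with unknown spatial signatures, as in [14].

### B. Measure of Localization Accuracy

We set $\mathsf{SNR}=\sigma^{-2}$ and $L=\ln(1/\sigma)$. Limits are taken as $\sigma\to0$ with all other parameters fixed.

**Definition 1 (Accuracy Exponent).** The accuracy exponent $\mu^*$ is the supremum of all $\mu$ for which some estimators $\hat{\mathbf p}$ satisfy
$$\mathbb P\{|\hat{\mathbf p}-\mathbf p|^2\le\mathsf{SNR}^{-\mu}\}\to1 .$$

The scaling of the SPEB corresponds to $\mu^*=1$. Our results involve two numbers for each link:

$$
\kappa_k=\min\Big\{1,\ \frac{MB_k}{(M+1)\nu_k}\Big\},\qquad
\eta_k=\Big[1+\Big(\frac{J_k}{B_k\gamma_k}\Big)^{1/3}\Big]^4-1 . \tag{2}
$$

Note that $\eta_k=0$ for a flat PDP.

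## III. Evaluation of the Accuracy Exponent

We first analyze one link and then combine the links of a network.

### A. Ranging with a Single Anchor

Drop the index $k$ and write $(\tau_l,g_l)$ for path $l$. In this subsection, $\tau_1$ is exponential with rate $\nu$, so the delays form a Poisson process on $(0,\infty)$. We call this the *reference link*.

**Theorem 1.** Let $(\hat\tau,\hat g)$ be drawn from the posterior law of $(\tau_1,g_1)$ given $r$. For every $\gamma\in(0,\infty]$ and $\varepsilon>0$,
$$\mathbb P\{|\hat\tau-\tau_1|+|\hat g-g_1|\le\sigma^{\kappa-\varepsilon}\}\to1 .$$

*Proof:* See Appendices A and B.

**Theorem 2.** For every $\gamma\in(0,\infty]$,
$$I(\tau_1,g_1;r)\le(1+\eta)\,\frac{MB}{\nu}\,L+o(L).$$

*Proof:* See Appendix C.

*Remark 1:* Each second of the waveform has $MB$ real dimensions, and each dimension carries about $L$ nats. These are shared by $\nu$ paths with $M+1$ parameters each. Theorem 2 holds because every path becomes a first path once its predecessors are cancelled. This use of the chain rule is familiar from decision-feedback equalization [15]. Theorem 1 shows that the first path receives its full share, equally divided among its parameters, although the later delays are all unknown.

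### B. Localization in a Network

Number the anchors so that $\kappa_1\ge\kappa_2\ge\cdots$, and let
$$\Gamma=(M+1)\sum_{k\ge d:\ \kappa_k<1}\kappa_k\eta_k .$$

**Theorem 3.** The accuracy exponent satisfies
$$\kappa_d\le\mu^*\le\min\{1,\kappa_d+\Gamma\}. \tag{3}$$
Moreover, for all estimators and every $\varepsilon>0$,
$$\limsup_{\sigma\to0}\ \mathbb P\{|\hat{\mathbf p}-\mathbf p|^2\le\mathsf{SNR}^{-\kappa_d-\varepsilon}\}\le\Gamma/\varepsilon . \tag{4}$$
In particular, for flat PDPs, $\mu^*=\kappa_d$, and the probability of attaining any larger exponent tends to zero.

*Proof:* See Appendix D.

*Remark 2:* For identical links, Theorem 3 has the following consequences.

- With a flat PDP, the critical path density is $\nu_{\rm c}=MB/(M+1)$. The exponent is $1$ for $\nu\le\nu_{\rm c}$ and $\nu_{\rm c}/\nu$ for $\nu>\nu_{\rm c}$.
- This exponent depends on the waveform only through $B$. Moving subbands apart increases $\beta$ without limit but leaves the exponent unchanged.
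- With a fixed exponential PDP, the channel has finite mean energy, and $\mu^*$ is still of exact order $1/\nu$ as $\nu\to\infty$. For fixed $\nu$, it converges to $\kappa$ as $\gamma\to\infty$.
- With a flat PDP, adding further anchors of the same quality does not raise the exponent.

## IV. Effect of Path-Overlap

Let $M=1$, and let $\chi_n$ be the POC of [1] for the channel formed by the first $n$ paths. Thus $(1-\chi_n)\|s'\|_2^2$ is the squared $L^2$ distance from $s'(\cdot-\tau_1)$ to the span of
$$s(\cdot-\tau_l),\ 1\le l\le n,\qquad s'(\cdot-\tau_l),\ 2\le l\le n .$$

**Corollary 1.** There are constants $C,a>0$ such that, with probability tending to one as $n\to\infty$,
$$1-\chi_n\ge e^{-Cn^{2/3}}\quad\text{if }\nu<B/2,\qquad\quad 1-\chi_n\le e^{-an}\quad\text{if }\nu>B/2 .$$

*Proof:* See Appendix E.

*Remark 3:* In the simulations of [1], which use a Gaussian-derivative pulse, the POC changes little after five paths. For band-limited waveforms above the critical density, the ranging information $1-\chi_n$ does not level off. If all links are above that density, the SPEB without a priori knowledge grows at least exponentially with the number of modeled paths.

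## V. Discussions

### A. Carrier Phase and Antenna Arrays

Consider a radio-frequency bandwidth $W$. In the real model, the delay of a path determines its carrier phase, $B=2W$, and $\nu_{\rm c}=W$. In the complex baseband model, the phases are free parameters, $B=W$, and
$$\nu_{\rm c}=\frac{2N_{\rm a}}{2N_{\rm a}+1}\,W .$$
Unknown phases thus cost a single antenna one third of the critical density, and a large array recovers this loss.

For example, take $W=500$ MHz, one path per nanosecond, a flat PDP, and one antenna with unknown phases. The exponent is $1/3$. Halving the position error then asymptotically requires 18 dB rather than 6 dB.

### B. Achievability of the SPEB

Theorem 3 does not contradict the efficiency of maximum likelihood for a fixed number of paths. It shows that the high-SNR limit and the many-path limit cannot be interchanged above the critical density. Below that density, the exponent of the SPEB is attained even with infinitely many unknown paths and no minimum separation.

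### C. Limitations

The converse uses the band limitation of the waveform. For a fixed finite $\gamma$ and $\kappa_d<1$, we have not closed the gap in (3). Our achievability statements hold in probability and do not bound the mean squared error, which rare channel realizations may dominate. We also do not give a fast implementation of the estimator.

## VI. Conclusion

We characterized high-SNR localization accuracy in Poisson multipath through the ratio of signal dimensions to channel parameters per unit time. Capped at one, this ratio is an achievable exponent for every exponential PDP, and it is the exact exponent for a flat PDP. The result quantifies the exchange between bandwidth and power in channels too dense to be resolved.

## Appendix A: Construction of Nulling Filters

We work with the reference link and take $L$ large. Fix a symmetric finite union $\Sigma$ of compact intervals, a number $b>0$, and a number $K>1/b$. Put
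$$T=\lceil KL\rceil,\qquad \rho=L^{-4},\qquad \delta=L^{-7}.$$
*Grid points* are the multiples of $\rho$, and $x_1$ is the grid point nearest $\sqrt L$.

We write $X\lesssim Y$ if $X\le \exp(CL^{2/3})\,Y$. An event is *overwhelming* if its failure probability is smaller than every power of $1/L$. Two elementary facts about the Poisson process will be used:

- It is overwhelming that each interval $[j,j+1]$, $j=0,\dots,T+1$, contains at most $\ln L$ delays.
- With probability $1-O(1/L)$, the delays in $[0,T+2]$ are at least $L^{-2}$ apart.

Events asserting the existence of a function below are projections of Borel sets, and hence are measurable after completion.

### A. Peaks and Frames

A *filter* is a bounded function $F:\mathbb R\to\mathbb R^M$ with compact spectrum. All spectra below lie in one fixed bounded set. Let $u_l=g_l/|g_l|$. The filter *nulls* path $l$ if
$$|F(\tau_l)|+|u_l\cdot F'(\tau_l)|\le1 .$$
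Multiplication by a scalar function $f$ with $|f|+|f'|\le1$ preserves this property.

A filter has a *peak of height $H$ at $x$* if $|F(x)|\ge H$ and $|F'|\le L^3|F(x)|$ on $[x,x+2\rho]$. Filters $F_1,\dots,F_M$ form a *frame of height $H$ at $x$* if, on $[x,x+2\rho]$,
$$|F_a|+|F_a'|\lesssim H,\qquad \max_a|v\cdot F_a|\gtrsim H|v|\quad\text{for all }v\in\mathbb R^M .$$

**Lemma 1.** Let $F$ be a filter with $\|F\|_\infty\le e^{2L}$, let $\mathcal I$ be a closed unit interval, and put $A=\max\{1,\max_{\mathcal I}|F|\}$. Then $|F'|\le3L^2A$ and $|F''|\le9L^4A$ on $\mathcal I$. Consequently:

(i) if $|F|\le1$ on a half-line, then $F/(4L^2)$ nulls every path there;

(ii) if $\max_{\mathcal I}|F|\ge2H\ge1$, then $F$ has a peak of height $H$ at a grid point of $\mathcal I$.

*Proof:* Bernstein's inequality gives $\|F^{(j)}\|_\infty\le C^je^{2L}$. The Taylor polynomial of degree $\lfloor L\rfloor$ therefore approximates $F,F',F''$ on $\mathcal I$ within $o(1)$. Markov's inequality states that a polynomial $P$ of degree $n$ satisfies $\max_{\mathcal I}|P'|\le2n^2\max_{\mathcal I}|P|$. Applying it in each direction of $\mathbb R^M$ gives the derivative bounds and (i).

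For (ii), take a grid point $x$ within $4\rho$ of a maximizer, with $[x,x+2\rho]\subset\mathcal I$. Then $|F(x)|\ge(1-12L^{-2})A$. ∎

The next lemma turns a rare peak into an almost certain frame. It uses the blowing-up principle [16], in the form of McDiarmid's inequality [17]: if changing any one of $T$ independent variables changes $f$ by at most one, then $\mathbb P\{|f-\mathbb Ef|\ge t\}\le2e^{-2t^2/T}$.

For a function $U$, let $\mathcal F(\Sigma',U)$ denote the filters with spectrum in $\Sigma'$ and $|F|\le U$ pointwise.

**Lemma 2.** Fix $x\in[0,T]$. Suppose that, with probability at least $L^{-C}$, some $F\in\mathcal F(\Sigma',U)$ has a peak of height $H$ at $x$ and nulls all but at most $L^{0.6}$ paths in $[0,T]$. Then it is overwhelming that $\mathcal F((\Sigma')^\delta,U)$ contains a frame of height $H$ at $x$ whose members null every path in $[0,T]$ farther than $3\rho$ from $x$. The bounds are uniform in $x,H,U,\Sigma'$.

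*Proof:* Scale $F$ down so that $|F(x)|=H$. Cover the unit sphere by finitely many caps of radius $1/(4M)$. An orthogonal transformation of all fading vectors preserves their law. Hence, for each $a$, the assumed event still has probability at least $L^{-C}$ if we require $F(x)/H$ to lie within $1/(4M)$ of the $a$th coordinate vector. Call this event $\mathcal A_a$.

Split $[0,T]$ into $T$ independent unit blocks. Let $f$ be the least number of blocks that must be changed to reach $\mathcal A_a$. Since $\mathbb P\{f=0\}\ge L^{-C}$, McDiarmid's inequality gives $\mathbb Ef=O(\sqrt{L\ln L})$. It also shows that $f\le L^{0.6}$ is overwhelming.

Take the filter belonging to the changed configuration. It nulls all but $O(L^{0.6}\ln L)$ of the actual paths in $[0,T]$. Multiply it by
$$\tfrac12\prod_\lambda\sin^2\!\big(\pi(t-\lambda)/L^8\big),$$
where $\lambda$ runs over the exceptional delays farther than $3\rho$ from $x$. This multiplier has spectrum in $[-\delta,\delta]$. It preserves existing nulls and creates a null at each $\lambda$. On $[x,x+2\rho]$, each factor is at least $L^{-24}$, so the multiplier is $\gtrsim1$.

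Before multiplication, $F/H$ stays within $1/(2M)$ of the $a$th coordinate vector on $[x,x+2\rho]$, by the definition of a peak. The $M$ resulting filters therefore form a frame. ∎

### B. Existence of a High Peak

A *seed of exponent $\mu$* is a filter $F$ with spectrum in $\Sigma^b$ and $\|F\|_\infty\le e^L$ such that, for some $t_0\in[0,T]$,
$$|F(t_0)|+|F'(t_0)|\ge e^{\mu L}$$
and $F$ nulls all paths in $(t_0,t_0+L/b]$.

**Lemma 3.** A seed of exponent $\mu>0$ exists with probability at least $1/3$ if
$$\mu<\min\Big\{1,\ \frac{M|\Sigma|}{(M+1)\nu}-\frac1{bK}\Big\}.$$

*Proof:* Let $\mathcal V$ be the space of $T$-periodic filters with spectrum in $\Sigma$, with the norm of $L^2[0,T]$. Its dimension is $N=M|\Sigma|T+O(1)$, and $\|F\|_\infty+\|F'\|_\infty\le C\|F\|_2$ on $\mathcal V$.

Each path in $[0,T]$ defines $M+1$ functionals on $\mathcal V$: the coordinates of $F(\tau_l)$, and $u_l\cdot F'(\tau_l)$. List them as $\ell_1,\dots,\ell_m$ in order of decreasing delay, and let $\mathsf A=\sum_j\ell_j\ell_j^{\rm T}$. At least one of the following cases holds.

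*Case 1: with probability at least $1/2$, all eigenvalues of $\mathsf A$ are at least $e^{-2L^{0.7}}$.*

Put $\mathsf A_j=e^{-2L}\mathsf I+\sum_{i\le j}\ell_i\ell_i^{\rm T}$. On this event,
$$\prod_{j=1}^m\big(1+\ell_j^{\rm T}\mathsf A_{j-1}^{-1}\ell_j\big)=\frac{\det\mathsf A_m}{\det\mathsf A_0}\ge e^{2N(L-L^{0.7})} .$$
Each factor is at most $Ce^{2L}$. With probability tending to one, $m=(M+1)\nu T+o(L)$, and $(M+1)\nu L/b+o(L)$ functionals have delay above $T-L/b$. Hence some $j$ with delay $t_0\le T-L/b$ satisfies
$$\frac1{2L}\ln\big(1+\ell_j^{\rm T}\mathsf A_{j-1}^{-1}\ell_j\big)\ge\frac{M|\Sigma|}{(M+1)\nu}-\frac1{bK}-o(1).$$
Maximize $\ell_j(F)$ subject to $F^{\rm T}\mathsf A_{j-1}F\le1$. The maximum is $(\ell_j^{\rm T}\mathsf A_{j-1}^{-1}\ell_j)^{1/2}$. The constraint gives $\|F\|_2\le e^L$ and bounds all functionals with delay in $(t_0,T]$ by one. The maximizer, divided by a constant, is a seed.

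*Case 2: with probability at least $1/2$, some eigenvalue of $\mathsf A$ is below $e^{-2L^{0.7}}$.*

A unit eigenvector has supremum norm at least $T^{-1/2}$. Scale it to have supremum norm $2H$, where $H=e^{L^{0.7}}/(4\sqrt T)$. It then nulls every path in $[0,T]$. By Lemma 1, it has a peak of height $H$ at one of $O(L^5)$ grid points.

Some fixed grid point therefore carries such a peak with probability at least $L^{-6}$. By invariance under cyclic shifts, so does every point of $[0,T]$. Lemma 2, with $U=2H$, now gives frames at all grid points simultaneously, with probability tending to one.

Assume also that the delays are $L^{-2}$-separated. For path $l$, take the frame at the last grid point not exceeding $\tau_l$, and consider
$$F_a/H\qquad\text{and}\qquad (F_a/H)\sin\big(2\pi\delta(t-\tau_l)\big).$$
Using coefficients $\lesssim1$, the first group can produce any bounded value of $F(\tau_l)$. The second group can then adjust $u_l\cdot F'(\tau_l)$ without changing $F(\tau_l)$. The functionals of all other paths are $\lesssim1/H$ on these combinations.

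We thus obtain $m=O(L\ln L)$ filters of supremum norm $\lesssim1$ whose matrix of functional values differs from the identity by $o(1)$ in operator norm. Inverting this matrix proves the following statement.

> (∗) With probability tending to one, any values in $[-1,1]$ of $\ell_1,\dots,\ell_m$ are taken by a filter with spectrum in $\Sigma^{2\delta}$ and supremum norm $\lesssim1$.

Prescribe $u_1\cdot F'(\tau_1)=1$, set all other values to zero, and multiply by $e^{L-L^{0.7}}$. With probability tending to one, this is a seed with $t_0=\tau_1$. ∎

### C. A Common Envelope

Let $U(t)=e^L$ for $t<T$ and $U(t)=1$ for $t\ge T$. We now construct filters that share one decreasing envelope and nearly attain it at any prescribed point.

**Lemma 4.** Suppose a seed of exponent $\mu>0$ exists with probability at least $1/L$. Then there is a deterministic, nonincreasing function $w$ from the grid points of $[0,T)$ to the nonnegative integers, with $w(x_1)\ge\mu L-o(L)$, for which the following holds with probability tending to one.

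At every grid point $x$ with $w(x)\ge1$, there is a frame of height $e^{w(x)}$ in $\mathcal F(\Sigma^{2b+o(1)},U)$. Its members null all paths in $[0,T]$ farther than $3\rho$ from $x$, and satisfy
$$|F(t)|\le e^{w(x')+1}\quad\text{for all grid points }x'\in[0,T)\text{ and all }t\ge x'. \tag{5}$$

*Proof:* Put $\mathcal F_i=\mathcal F(\Sigma^{2b+i\delta},U)$. Let $w_i(x)$ be the largest integer $w\ge1$ with the following property: with probability at least $L^{-6}$, some $F\in\mathcal F_i$ nulls all but at most one path in $[0,T]$ and has $\sup_{t\ge x}|F(t)|\ge e^w$. Put $w_i(x)=0$ if there is no such integer.

These integers lie in $[0,L]$. They are nondecreasing in $i$ and nonincreasing in $x$. Their sum over the grid is $O(L^6)$, so $w_i=w_{i+1}$ for some $i\ge1$ with $i=O(L^6)$. Call this common function $w$, and note that $i\delta\to0$.

*Envelope.* Take a union bound over the $O(L^5)$ grid points. With probability $1-O(1/L)$, every $F\in\mathcal F_{i+1}$ that nulls all but at most one path in $[0,T]$ satisfies (5).

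*Frames.* Let $w(x)\ge1$. By Lemma 1(ii), a filter in the event defining $w_i(x)$ has a peak of height $e^{w(x)}/2$ at a grid point $x'\in[x,T)$. Some fixed $x'$ works with probability at least $L^{-12}$.

Divide the filter by $4L^2$, so that it also nulls all paths beyond $T$, and shift it left by $x'-x$. It remains in $\mathcal F_i$, because $U$ is nonincreasing. The shifted Poisson process, restricted to $(0,\infty)$, has the original law. Lemma 2 therefore supplies the required frame at $x$ in $\mathcal F_{i+1}$, simultaneously for all such $x$. When the delays are separated, each member fails to null at most one path, so it satisfies (5).

*Height.* Let $m=\lceil L\rceil$ and
$$\psi(t)=\Big(\frac{\sin(2\pi bt/m)}{2\pi bt/m}\Big)^m .$$
This function has spectrum in $[-b,b]$, with $\psi(0)=1$, $\psi'(0)=0$, and $|\psi(t)|\le e^{-L}$ for $|t|\ge L/b$.

Multiply a seed by $\psi(t-t_0)/(4L^2)$. The result is bounded by one beyond $t_0+L/b$ and nulls every path after $t_0$. By Lemma 1, it has a peak of height $e^{\mu L}L^{-C}$ at a grid point $x'\in[t_0,t_0+1]$. Again, some fixed $x'$ works with probability at least $L^{-C}$.

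Translate $x'$ to $x_1$ and use stationarity. Since $x_1+L/b<T$, the translated filter is in $\mathcal F_0$, and it nulls all paths after $x_1$. It is overwhelming that fewer than $L^{0.6}$ paths precede $x_1$. Lemma 2 gives $w(x_1)\ge w_1(x_1)\ge\mu L-o(L)$. ∎

## Appendix B: Proof of Theorem 1

Choose $\Sigma\subset\mathcal B$ with $|\Sigma|$ close to $B$. Then choose $b$ with $\Sigma^{3b}\subset\mathcal B$, and then $K$ large. Theorem 1 follows from Lemma 3 and the next proposition.

**Proposition 1.** Let $\Sigma^{3b}\subset\mathcal B$. Suppose that, along a sequence $L\to\infty$, a seed of exponent $\mu>0$ exists with probability at least $1/L$. Along that sequence, a posterior sample satisfies $|\hat\tau-\tau_1|+|\hat g-g_1|\le e^{-\mu L+o(L)}$ with probability tending to one.

The filters of Appendix A cancel the effect of other paths only to first order. The main task is to control the remainder without any initial estimate of the channel.

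### A. Two Channels That Explain the Data

Write $h=\sum_l e^{-\tau_l/(2\gamma)}g_l\delta_{\tau_l}$, where $\delta_\tau$ is a unit mass at $\tau$. Take a real even Schwartz function $\zeta$ whose transform equals one near $\Sigma^{3b}$ and has compact support in $\mathcal B$. Filtering $r$ by $\hat\zeta/S$ gives a waveform $y$ equal to $h*\zeta$ plus stationary noise of variance $O(\sigma^2)$.

With probability tending to one, $h$ has the following properties.

1. The two Poisson facts of Appendix A hold, and $\tau_1\le x_1$.
2. $L^{-2}\le|g_l|\le L$ whenever $\tau_l\le T+2$.
3. $\sum_l|g_l|/(1+\tau_l^2)\le L$.
4. $\int|y-h*\zeta|^2(1+t^2)^{-1}dt\le\sigma^2L$.

Property 2 follows from the bounded density and finite second moment. Properties 3 and 4 follow by taking expectations.

Let $h'$ be a posterior sample of the entire channel. Since $(h',r)$ and $(h,r)$ have the same law, $h'$ also has these properties with probability tending to one. Assume that both do, and that the conclusion of Lemma 4 holds for $h$. The rest of the proof is deterministic.

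Pair a path $(\tau,g)$ of $h$ with a path $(\tau',g')$ of $h'$ if both lie in $[0,T+1]$ and $|\tau-\tau'|\le\rho$. By separation, each path has at most one partner. A *cluster* is a pair or an unpaired path. Keep only the clusters $j$ whose earliest delay $t_j$ is below $T$. Delays in different clusters are more than $\rho$ apart.

Let $\bar t_j$ be the last grid point not exceeding $t_j$, and define
$$
V_j=e^{w(\bar t_j)-t_j/(2\gamma)},\qquad
E_j=\begin{cases}\min\{1,\ |\tau-\tau'|+|g-g'|\},&\text{for a pair},\\ 1,&\text{for an unpaired path}.\end{cases}
$$
The weight $V_j$ is nonincreasing in $t_j$.

### B. A Test Inequality

Put $n=2\lfloor L^{0.9}\rfloor$. Let $P$ be a real polynomial of degree at most $2n$ with $|P|\le e^{2n}$ on $[-1,1]$, and set $\tilde P(t)=P(\sin(t/T))$.

Suppose numbers $q_j\le e^{2n}$ are given such that $\tilde P$ and its first two derivatives are $\lesssim q_j$ in modulus on the convex hull of cluster $j$. We also allow $q_j=0$ whenever $\tilde P$ vanishes at all delays of that cluster.

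**Lemma 5.** If $V_{j_0}>1$ and $|\tilde P|\gtrsim q_{j_0}>0$ at the delays of cluster $j_0$, then
$$q_{j_0}V_{j_0}E_{j_0}\ \lesssim\ e^{2n}+\max_{j\ne j_0}q_jV_jE_j^2 . \tag{6}$$

*Proof:* Take the frame $F_1,\dots,F_M$ at $\bar t_{j_0}$. At most one path of $h$, say at delay $\lambda$, lies within $3\rho$ of that point. If this path is not in cluster $j_0$, multiply the frame by $\frac12\sin^2((t-\lambda)/T)$. This nulls the path and preserves the frame bounds on the convex hull of cluster $j_0$.

Let $\tau$ be a delay of cluster $j_0$, taken from $h$ if the cluster is a pair. Let $F$ be any of the filters $F_a$ or $F_a\sin((t-\tau)/T)$, and put
$$\omega(t)=\Big(\frac{\sin(t/T)}{t/T}\Big)^2,\qquad G=\omega\tilde PF,\qquad \tilde G(t)=e^{-t/(2\gamma)}G(t).$$
Since $n=o(T)$, the spectrum of $G$ lies in $\Sigma^{3b}$, so $G*\zeta=G$. Also $|G(t)|\lesssim e^{2n+L}/(1+t^2)$. Property 4 and the Cauchy–Schwarz inequality give
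$$\Big|\int G\cdot d(h-h')\Big|=\Big|\int G\cdot\big((h-h')*\zeta\big)\,dt\Big|\lesssim e^{2n}.$$
Paths outside the retained clusters have delay at least $T$, where $|F|\le1$. By property 3, they contribute $\lesssim e^{2n}$. Therefore
$$\Big|\sum_jD_j\Big|\lesssim e^{2n},\qquad D_j=g\cdot\tilde G(\tau)-g'\cdot\tilde G(\tau'). \tag{7}$$
Here $D_j$ is formed from the paths of cluster $j$, and one term is absent for an unpaired path.

*Clusters $j\ne j_0$.* If $q_j=0$, then $D_j=0$. Otherwise, (5) and Lemma 1 show that $\tilde G,\tilde G',\tilde G''$ are $\lesssim q_jV_j$ on the convex hull of the cluster. For a pair, with $\Delta=\tau'-\tau$,
$$D_j=(g-g')\cdot\tilde G(\tau)-\Delta\,g\cdot\tilde G'(\tau)+\Delta\,(g-g')\cdot\tilde G'(\tau)+O\big(|g'|\Delta^2\max|\tilde G''|\big).$$
The first two terms are $\lesssim q_j$ by the nulling property, or by Lemma 1(i) if $\tau>T$. The last two are $\lesssim q_jV_jE_j^2$. Hence
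$$|D_j|\lesssim q_j+q_jV_jE_j^2 .$$
This bound is immediate for an unpaired path, where $E_j=1$.

*Cluster $j_0$.* Write $q,V,E$ for its parameters, and let $D^*$ be the maximum of $|D_{j_0}|$ over our choices of $F$. For an unpaired path, the frame bound and property 2 give $D^*\gtrsim qV$.

For a pair, the filters $F_a\sin((t-\tau)/T)$ vanish at $\tau$, and so give $D^*\gtrsim qV|\Delta|$. For the filters $F_a$,
$$D_{j_0}=(g-g')\cdot\tilde G(\tau)+O\big(|g'|\,|\Delta|\max|\tilde G'|\big),$$
which gives $qV|g-g'|\lesssim D^*+qV|\Delta|$. Thus $D^*\gtrsim qVE$ in all cases.

There are $O(L\ln L)$ clusters, so substitution in (7) proves (6). ∎

### C. Bounding the Remainder

We claim that
$$A:=\max_jV_jE_j^2\le e^{2n}. \tag{8}$$
The proof moves a barrier along the delay axis until it first touches the remainders, in the spirit of the sliding method [18].

Suppose $A>e^{2n}$. Put
$$\beta_j=\ln\frac{A}{V_jE_j^2}\in[0,\infty],\qquad \xi_j=\sin(t_j/T).$$
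Let $\varphi(v)=\operatorname{arccosh}(1+v)$ for $v\ge0$, and $\varphi(v)=0$ for $v<0$. Define
$$\xi_*=\min_j\{\xi_j+\cosh(\beta_j/n)-1\},$$
and let $j_0$ attain the minimum. Then
$$n\varphi(\xi_*-\xi_j)\le\beta_j\quad\text{for all }j,\text{ with equality at }j_0. \tag{9}$$

If $j_1$ attains $A$, then $\xi_{j_0}\le\xi_*\le\xi_{j_1}<1$. Monotonicity gives $V_{j_0}\ge V_{j_1}\ge A>1$. It follows that
$$V_{j_0}E_{j_0}=\big(V_{j_0}Ae^{-\beta_{j_0}}\big)^{1/2}\ge Ae^{-\beta_{j_0}/2}.$$
Dividing (6) by $A$ now yields
$$q_{j_0}e^{-\beta_{j_0}/2}\lesssim1+\max_{j\ne j_0}q_je^{-\beta_j}. \tag{10}$$

We apply (10) twice, using the Chebyshev polynomials $\mathsf T_n$. For $v\ge-2$, the $i$th derivative of $\mathsf T_n$ at $1+v$ has modulus at most $n^{2i}e^{n\varphi(v)}$. For $v\ge0$, we also have $\mathsf T_n(1+v)\ge e^{n\varphi(v)}/2$. Since $n^2\rho\to0$, this lower bound persists, up to a constant, across a cluster.

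*First test.* Take
$$P(\xi)=\mathsf T_n(1+\xi_*-\xi),\qquad q_j=e^{n\varphi(\xi_*-\xi_j)} .$$
Then $|P|\le6^n\le e^{2n}$ on $[-1,1]$. Equations (9) and (10) give
$$e^{\beta_{j_0}/2}\lesssim1. \tag{11}$$

*Second test.* Put $v_0=L^{-0.4}$ and take
$$P(\xi)=\mathsf T_{n/2}(1+\xi_*+v_0-\xi)\prod_\lambda\big(\xi-\sin(\lambda/T)\big).$$
Here $\lambda$ runs over the delays of all clusters $j\ne j_0$ with $|\xi_j-\xi_*|\le v_0$. There are $O(L^{0.6}\ln L)$ such delays. The product and its first two derivatives are therefore $\lesssim1$ on $[-1,1]$, and again $|P|\le e^{2n}$. At the delays of cluster $j_0$, each factor has modulus at least $\rho/(2T)$, so the product has modulus $\gtrsim1$.

Take $q_j=0$ for the clusters removed by the product. For all others, take
$$q_j=\exp\big\{\tfrac n2\varphi(\xi_*+v_0-\xi_j)\big\}.$$
If $\xi_j>\xi_*+v_0$, then $q_j=1$. If $v=\xi_*-\xi_j>v_0$, concavity gives $\varphi(v+v_0)\le2\varphi(v)$, so $q_j\le e^{\beta_j}$ by (9). The right side of (10) is thus at most two, and (11) gives $q_{j_0}\lesssim1$.

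On the other hand, $\ln q_{j_0}\ge\frac n2\varphi(v_0)\ge L^{0.7}$ for large $L$. Since $0.7>2/3$, this is a contradiction. Hence (8) holds.

Finally, apply (6) with $P=1$ to the earliest cluster. Its earliest delay is at most $x_1$, so its weight is at least $e^{\mu L-o(L)}$. By (8), its mismatch $E$ is at most $e^{-\mu L+o(L)}<1$. It is therefore a pair. By separation, this pair consists of the first paths of $h$ and $h'$. Proposition 1 follows. ∎

## Appendix C: Proof of Theorem 2

Let $\theta_l=(\tau_l-\tau_{l-1},g_l)$, with $\tau_0=0$. These variables are independent and identically distributed. Write $\mathcal I(\sigma)=I(\theta_1;r)$, which is nonincreasing in $\sigma$.

Choose new constants $b,K>0$, and put
$$T=KL,\qquad n=\lfloor\nu T-T^{2/3}\rfloor,\qquad \sigma'=\sigma e^{-T/(2\gamma)},\qquad L'=\ln(1/\sigma').$$
Let $r'$ be the observation at noise level $\sigma'$.

Given $\theta_1,\dots,\theta_{l-1}$, subtract the known paths, shift time by $\tau_{l-1}$, and rescale. The result is a reference link with first path $\theta_l$ and noise level $\sigma'e^{\tau_{l-1}/(2\gamma)}$. This level is at most $\sigma$ when $\tau_{l-1}\le T$. Since $\mathbb P\{\tau_n\le T\}\to1$, the chain rule gives
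$$I(\theta_1,\dots,\theta_n;r')\ge(1-o(1))\,n\,\mathcal I(\sigma). \tag{12}$$

For an upper bound, reveal $(\tau_l,g_l)$ for all $l>n$. The information so revealed is $I(\theta_1,\dots,\theta_n;\tau_{n+1})$. It is at most $\ln(n+1)$, because the exponential law maximizes entropy on $(0,\infty)$ for a given mean. Conditionally on $\tau_{n+1}=t$, the remaining signal has $n$ paths with delays in $[0,t]$ and mean energy at most $Cn^2$. We show that it lies close to a fixed subspace.

Let $m=\lceil L'+\ln n\rceil$, $a=m/b$, and $t'=t+a$. Let $v$ be the indicator of $[-a/2,t+a/2]$, convolved $m$ times with the centered uniform density of width $1/b$. Then $v=1$ on $[0,t]$, $v=0$ outside $(-a,t+a)$, and
$$|\hat v(f)|\le\frac1{\pi|f|}\Big(\frac b{\pi|f|}\Big)^m .$$
Periodization gives, for $\tau\in[0,t]$,
$$e^{-2\pi if\tau}=\frac1{t'}\sum_{j\in\mathbb Z}\hat v(f-j/t')\,e^{-2\pi ij\tau/t'} .$$
For $f\in\mathcal B$, the terms with $j/t'\notin\mathcal B^b$ sum to $O(e^{-m})$. Multiply by $S(f)$ and invert the transform. The terms $j$ and $-j$ give conjugate functions. Hence every $s(\cdot-\tau)$ with $\tau\in[0,t]$ is within $O(e^{-m})$ of a real subspace of dimension
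$$N_t\le(B+2Jb)(t+m/b)+O(1).$$

By the Gaussian capacity formula, the components in this subspace carry at most $\frac12MN_t\ln(1+Cn^2/\sigma'^2)$ nats. The orthogonal components have mean energy $O(n^2e^{-2m})=O(\sigma'^2)$, and so carry $O(1)$ nats. Averaging over $t$, whose mean is $(n+1)/\nu\le T$, gives
$$I(\theta_1,\dots,\theta_n;r')\le M(B+2Jb)(T+L'/b)L'+o(L^2).$$
Together with (12), this yields
$$\limsup_{\sigma\to0}\frac{\mathcal I(\sigma)}L\le\frac{MB}\nu\Big(1+\frac{2Jb}B\Big)\Big(1+\frac K{2\gamma}\Big)\Big(1+\frac{1+K/(2\gamma)}{bK}\Big).$$

If $\gamma=\infty$, let $K\to\infty$ and then $b\to0$. Otherwise, put $x=(J/(B\gamma))^{1/3}$, $b=Bx/(2J)$, and $K=2\gamma x$. Then $bK=1/x$, and the three factors have product $(1+x)^2(1+x+x^2)\le1+\eta$. ∎

## Appendix D: Proof of Theorem 3

### A. Achievability

The density of $\tau_k^{(1)}$ is bounded by a constant multiple of the exponential density. The estimator of Theorem 1, designed for the reference link, therefore satisfies $|\hat\tau_k-\tau_k^{(1)}|\le\sigma^{\kappa_k-\varepsilon}$ with probability tending to one.

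Take $\varepsilon<\min_k\kappa_k$. Let $\hat{\mathbf p}$ be a position whose delays are compatible with all these inequalities, if one exists. The anchors affinely span $\mathbb R^d$, so $\hat{\mathbf p}\to\mathbf p$ in probability.

Almost surely, $\mathbf p$ lies off the hyperplane through the first $d$ anchors. Their ranges then form smooth local coordinates near $\mathbf p$. Hence $|\hat{\mathbf p}-\mathbf p|\le\sigma^{\kappa_d-2\varepsilon}$ with probability tending to one, and $\mu^*\ge\kappa_d$.

### B. Information Within a Resolution Cell

We use the following consequence of data processing. For probability laws $\mathbb P,\mathbb Q$ and an event $\mathcal E$,
$$\mathbb P(\mathcal E)\ln\frac1{\mathbb Q(\mathcal E)}\le D(\mathbb P\|\mathbb Q)+\ln2 . \tag{13}$$

Consider a reference link. Fix a cell length $\Delta$ and let $Z=\lfloor\tau_1/\Delta\rfloor$. Define $\mathcal J(\sigma)=I(\tau_1;r\mid Z=0)$. Translation and rescaling show that, with $\Delta$ held fixed,
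$$I(\tau_1;r\mid Z=j)=\mathcal J\big(\sigma e^{j\Delta/(2\gamma)}\big)\le\mathcal J(\sigma). \tag{14}$$

**Lemma 6.** If $\Delta=\sigma$, then $\mathcal J(\sigma)=O(1)$. If $\kappa<1$ and $\Delta=\sigma^\kappa$, then $\mathcal J(\sigma)\le(M+1)\kappa\eta L+o(L)$.

*Proof:* For the first claim, reveal $g_1$ and all later paths. By the entropy bound used in Appendix C, this reveals at most $\ln(1+\nu\Delta)$ nats about $\tau_1$. The remaining signal varies by $O(|g_1|\sigma)$ in $L^2$ as $\tau_1$ ranges over the cell. It therefore carries $O(1)$ nats.

For the second claim, work at noise level $\sigma e^{-\sqrt L}$ and write
$$I(\tau_1,g_1;r)=I(Z;r)+I(\tau_1;r\mid Z)+I(g_1;r\mid\tau_1).$$
Theorem 1 and (13), with $\mathbb Q$ a product of marginals, give
$$I(Z;r)\ge\kappa L-o(L),\qquad I(g_1;r\mid\tau_1)\ge I(g_1;r)\ge M\kappa L-o(L).$$
Here we used the bounded prior densities and the independence of $g_1$ and $\tau_1$.

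Since $MB/\nu=(M+1)\kappa$, Theorem 2 gives $I(\tau_1;r\mid Z)\le(M+1)\kappa\eta L+o(L)$. By the equality in (14), the left side is at least $\mathbb P\{\tau_1\le2\gamma\sqrt L\}\,\mathcal J(\sigma)$. This probability tends to one. ∎

### C. Converse

For $k\ge d$, use cells of length $\Delta_k=\sigma^{\kappa_k}$. Define an auxiliary law $\mathbb Q$ with the same prior on $\mathbf p$ and conditionally independent waveforms.

- For $k<d$, the conditional law of $r_k$ is unchanged.
- For $k\ge d$, generate $r_k$ from the reference link conditioned on the cell that contains $\tau_k^{(1)}$.

Fix $k\ge d$, and consider the divergence between the two conditional laws of $r_k$ as a function of the first delay. It is nonnegative. By (14), its average over any cell under the exponential law is at most $\mathcal J_k(\sigma)$.

Let $f_k$ be the actual density of the first delay, which is continuous and compactly supported. The average of the divergence under $f_k$ is then at most
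$$e^{\nu_k\Delta_k}\Big(\sum_{\text{cells}}\Delta_k\sup_{\text{cell}}f_k\Big)\mathcal J_k(\sigma)=(1+o(1))\mathcal J_k(\sigma).$$
Summing over $k$ and using Lemma 6, we obtain
$$D(\mathbb P\|\mathbb Q)\le\Gamma L+o(L). \tag{15}$$

Let $\mathcal E=\{|\hat{\mathbf p}-\mathbf p|\le\sigma^{\kappa_d+\varepsilon}\}$. Fixing the ranges to the first $d-1$ anchors confines $\mathbf p$ to a circle. Each cell boundary is a sphere, which either contains this circle or meets it in at most two points. The vector of cell indices therefore takes $O(\sigma^{-\kappa_d})$ values on the circle.

Under $\mathbb Q$, the law of $\hat{\mathbf p}$ depends on the point of the circle only through this vector. A ball of radius $\sigma^{\kappa_d+\varepsilon}$ covers arc length $O(\sigma^{\kappa_d+\varepsilon})$. The integral of $\mathbb Q(\mathcal E\mid\mathbf p)$ along the circle is thus $O(\sigma^\varepsilon)$. Integration in polar or cylindrical coordinates gives $\mathbb Q(\mathcal E)=O(\sigma^\varepsilon)$.

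Equations (13) and (15) now give (4), and hence $\mu^*\le\kappa_d+\Gamma$. Repeating the argument with $\Delta_k=\sigma$ for all $k\ge d$ gives $D(\mathbb P\|\mathbb Q)=O(1)$, and hence $\mu^*\le1$. ∎

## Appendix E: Proof of Corollary 1

The POC depends only on the waveform and the gaps between delays, so we may use the reference link with $\gamma=\infty$. By Hilbert space duality, $\|s'\|_2\sqrt{1-\chi_n}$ is the maximum of $|F'(\tau_1)|$ over functions
$$F(t)=\langle\phi,s(\cdot-t)\rangle,\qquad\|\phi\|_2\le1,$$
that vanish at $\tau_1$ and have double zeros at $\tau_2,\dots,\tau_n$.

*The case $\nu<B/2$.* Choose $\Sigma$ and $b$ with $|\Sigma|>2\nu$ and $\Sigma^b\subset\mathcal B$. Fix $K>1/b$ and set $L=2n/(\nu K)$. With probability tending to one, $\tau_n\le T$, and the number of functionals in Lemma 3 is less than $\dim\mathcal V$. Case 2 of that lemma therefore applies.

Statement (∗) supplies a filter $F$ with the required zeros, $|F'(\tau_1)|=1$, and $\|F\|_\infty\lesssim1$. With $\omega$ as in Lemma 5, the function $\omega F$ has $L^2$ norm $\lesssim1$. Its spectrum lies in $\Sigma^b$, where $|S|$ is bounded below. Hence $\omega F$ is represented by some $\phi$ with $\|\phi\|_2\lesssim1$. Since $\omega(\tau_1)\ge1/2$, the lower bound follows.

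*The case $\nu>B/2$.* Let $\Sigma$ be the closure of $\mathcal B$, and choose $b$ with $B':=|\Sigma^{4b}|<2\nu$. Choose $a>0$ so small that
$$\mu:=1-2a\nu/b>B'/(2\nu),$$
and set $L=bn/(2\nu)$.

Suppose that $\mathbb P\{1-\chi_n>e^{-an}\}$ is bounded away from zero along a subsequence. With probability tending to one, $\tau_n>\tau_1+L/b$ and $\tau_1\le T$. The maximizing function, multiplied by $e^L/\|s\|_2$, is then a seed of exponent $\mu$ with probability bounded away from zero.

Apply Proposition 1 to a waveform whose spectrum is flat on the interior of $\Sigma^{4b}$. Together with (13), it gives $I(\tau_1,g_1;r)\ge2\mu L-o(L)$. Theorem 2 gives $I(\tau_1,g_1;r)\le(B'/\nu)L+o(L)$. This contradicts the choice of $\mu$. ∎

## References

[1] Y. Shen and M. Z. Win, "Fundamental limits of wideband localization—Part I: A general framework," *IEEE Trans. Inf. Theory*, vol. 56, no. 10, pp. 4956–4980, 2010.

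[2] D. Dardari, A. Conti, U. Ferner, A. Giorgetti, and M. Z. Win, "Ranging with ultrawide bandwidth signals in multipath environments," *Proc. IEEE*, vol. 97, 2009.

[3] W. M. Gifford, D. Dardari, and M. Z. Win, "The impact of multipath information on time-of-arrival estimation," *IEEE Trans. Signal Process.*, vol. 70, pp. 31–46, 2022.

[4] E. Leitinger, P. Meissner, C. Rüdisser, G. Dumphart, and K. Witrisal, "Evaluation of position-related information in multipath components for indoor positioning," *IEEE J. Sel. Areas Commun.*, vol. 33, 2015.

[5] K. Witrisal, E. Leitinger, S. Hinteregger, and P. Meissner, "Bandwidth scaling and diversity gain for ranging and positioning in dense multipath channels," *IEEE Wireless Commun. Lett.*, vol. 5, 2016.

[6] E. J. Candès and C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Commun. Pure Appl. Math.*, vol. 67, 2014.

[7] A. Moitra, "Super-resolution, extremal functions and the condition number of Vandermonde matrices," in *Proc. ACM STOC*, 2015.

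[8] D. L. Donoho, "Superresolution via sparsity constraints," *SIAM J. Math. Anal.*, vol. 23, 1992.

[9] L. Demanet and N. Nguyen, "The recoverability limit for superresolution via sparsity," arXiv:1502.01385.

[10] D. Batenkov, G. Goldman, and Y. Yomdin, "Super-resolution of near-colliding point sources," *Inf. Inference*, vol. 10, 2021.

[11] H. J. Landau, "Necessary density conditions for sampling and interpolation of certain entire functions," *Acta Math.*, vol. 117, 1967.

[12] M. Vetterli, P. Marziliano, and T. Blu, "Sampling signals with finite rate of innovation," *IEEE Trans. Signal Process.*, vol. 50, 2002.

[13] K. Seip and A. M. Ulanovskii, "The Beurling–Malliavin density of a random sequence," *Proc. Amer. Math. Soc.*, vol. 125, 1997.

[14] Y. Barbotin, A. Hormati, S. Rangan, and M. Vetterli, "Estimation of sparse MIMO channels with common support," *IEEE Trans. Commun.*, vol. 60, 2012.

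[15] T. Guess and M. K. Varanasi, "An information-theoretic framework for deriving canonical decision-feedback receivers in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[16] R. Ahlswede, P. Gács, and J. Körner, "Bounds on conditional probabilities with applications in multi-user communication," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 34, 1976.

[17] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*. Cambridge Univ. Press, 1989.

[18] H. Berestycki and L. Nirenberg, "On the method of moving planes and the sliding method," *Bol. Soc. Brasil. Mat.*, vol. 22, 1991.
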